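\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\lc}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\inn}[2]{\langle #1,#2\rangle}

\begin{document}

\title[An elementary proof of spherical maximal bounds]
{An elementary proof of $L^p\to L^q$ bounds\\ for spherical maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_E$ be the maximal operator formed from the spherical means in $\R^d$ with radii in a set $E\subset[1,2]$. Anderson, Hughes, Roos and Seeger proved $L^p\to L^q$ bounds for $M_E$ in a range determined by the Minkowski and Assouad dimensions of $E$. We give a short, self-contained proof of their theorem in its full range. The main step is a level set estimate obtained by expanding one square. Wave propagators, stationary phase and Lorentz space interpolation are not needed.
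\end{abstract}

\maketitle

\section{Introduction and statement of results}

For $d\ge2$ let $\sigma_t$ be the uniform probability measure on the sphere $\{y\in\R^d:|y|=t\}$, and write $\sigma=\sigma_1$. Given a nonempty set $E\subset[1,2]$ and a continuous function $f$, put
\[
A_tf=\sigma_t*f,\qquad M_Ef(x)=\sup_{t\in E}|A_tf(x)|.
\]
We are concerned with the exponents for which $M_E$ maps $L^p$ to $L^q$.

For a single radius these were found by Littman \cite{littman}. For $E=[1,2]$ the case $p=q$ is due to Stein \cite{stein} and, in the plane, to Bourgain \cite{bourgain2}. The case $p<q$ was treated by Schlag \cite{schlag}, Schlag and Sogge \cite{schlag-sogge}, and Lee \cite{slee}. For general $E$, Seeger, Wainger and Wright \cite{sww} showed that the Minkowski dimension governs the case $p=q$. Anderson, Hughes, Roos and Seeger \cite{ahrs} discovered that for $p<q$ the Assouad dimension matters as well. Later developments are surveyed in \cite{survey}.

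Let $N(E,\delta)$ be the least number of closed intervals of length $\delta$ whose union contains $E$. The \emph{upper Minkowski dimension} $\dim_M\!E$ is the infimum of the numbers $b$ for which
\begin{equation}\label{mink}
N(E,\delta)\le C_b\,\delta^{-b}\qquad\text{for } 0<\delta<1.
\end{equation}
The \emph{Assouad dimension} $\dim_A\!E$ is the infimum of the numbers $b$ for which
\begin{equation}\label{assouad}
N(E\cap I,\delta)\le C_b\,(|I|/\delta)^{b}\qquad\text{for all intervals $I$ and } 0<\delta\le|I|.
\end{equation}
In \cite{ahrs} only short intervals are tested, which makes no difference since $E$ is bounded.

\medskip

\noindent{\it Definition.} For $0\le\beta\le\gamma\le1$ set
\begin{gather*}
Q_1=(0,0),\qquad Q_2(\beta)=\big(\tfrac{d-1}{d-1+\beta},\tfrac{d-1}{d-1+\beta}\big),\\
Q_3(\beta)=\big(\tfrac{d-\beta}{d-\beta+1},\tfrac1{d-\beta+1}\big),\qquad
Q_4(\gamma)=\big(\tfrac{d(d-1)}{d^2+2\gamma-1},\tfrac{d-1}{d^2+2\gamma-1}\big).
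\end{gather*}
We write $\cQ(\beta,\gamma)$ for their convex hull. The set $\cR(\beta,\gamma)$ consists of the interior of $\cQ(\beta,\gamma)$ together with the half-open segment $[Q_1,Q_2(\beta))$.

\medskip

Our purpose is to give a simpler proof of the main result of \cite{ahrs}.

\begin{thm}[{\cite[Theorem 1]{ahrs}}]\label{main}
Suppose that $E\subset[1,2]$ has $\dim_M\!E=\beta$ and $\dim_A\!E=\gamma$. Assume that $d\ge3$, or that $d=2$ and $\gamma\le1/2$. If $(1/p,1/q)\in\cR(\beta,\gamma)$, then
\[
\|M_Ef\|_q\lc\|f\|_p.
\]
\end{thm}

\noindent{\it Remark.} Roos and Seeger \cite{rs} later removed the restriction $\gamma\le1/2$ in the plane. We do not reprove that extension.

\smallskip

The difficulty lies at $Q_4(\gamma)$, where one needs an $L^2\to L^q$ bound for each dyadic piece of $A_t$. In \cite{ahrs} the asymptotic expansion of $\widehat\sigma$ reduces this bound to one for half-wave operators with symbols, whose kernels are estimated by stationary phase. The supremum is replaced by a Lorentz norm on the product of $\R^d$ with a discrete set of radii. The resulting $TT^*$ operator is decomposed dyadically according to the distance between two radii, in the manner of Tomas \cite{tomas}, and the pieces are summed by Bourgain's interpolation argument. The bound is quoted in \cite{rs}, and the fractal Strichartz estimates in \cite{brrs}, \cite{llr} also rest on $TT^*$ arguments for propagators. A Fourier-free approach is given in \cite{hj}, but for $p=q$ and $E=[1,2]$, and with a logarithmic loss.

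We keep the outline of \cite{ahrs}, and its principle that distant radii are nearly orthogonal, but we replace the proof of the $L^2\to L^q$ bound. Once the height of a level set is fixed, only one length scale in $E$ matters. Pairs of radii which are farther apart than this length contribute a term that can be absorbed. The level set therefore obeys the Chebyshev bound that one would have if $E$ lay in a single interval of that length (Proposition \ref{level}), and the Assouad dimension is used only to count the radii in that interval. The argument applies directly to the maximal function. It requires the size of $\widehat\sigma$ and $\nabla\widehat\sigma$ but not their oscillation. Beyond calculus, the whole proof uses only the Fourier inversion, Plancherel and Riesz--Thorin theorems.

The individual devices are known, and our contribution is to show that together they suffice. Lemma \ref{basic} contains standard bounds, as in \cite{sww}. Lemma \ref{shells} and its proof are taken, after rescaling, from the work of Heo, Nazarov and Seeger on radial multipliers \cite[Lemma 3.3]{hns}. In \S4 of that paper they also group radii into intervals of a common length and treat near and distant intervals separately. Absorbing the off-diagonal terms on a level set is the Hal\'asz--Montgomery method for large values \cite{montgomery}, which was used in restriction theory by Bourgain \cite{bourgain3}.

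\subsection*{Endpoint results}
The same estimates recover the restricted weak type bounds of \cite[Theorem 3]{ahrs}. By restricted weak type at $(1/p,1/q)$ we mean that $\lambda|\{M_Ef>\lambda\}|^{1/q}\lc|F|^{1/p}$ whenever $\lambda>0$ and $|f|\le\one_F$.

\begin{thm}[\cite{ahrs}]\label{endpoint}
Let $E\subset[1,2]$ and $0\le\beta\le\gamma\le1$, with $\gamma<1/2$ if $d=2$.
\begin{enumerate}
\item[(i)] If \eqref{mink} holds with $b=\beta$, then $M_E$ has restricted weak type at $Q_2(\beta)$ and $Q_3(\beta)$.
\item[(ii)] If \eqref{assouad} holds with $b=\gamma$, then $M_E$ has restricted weak type at $Q_4(\gamma)$.
\end{enumerate}
\end{thm}

\subsection*{This paper}
In \S\ref{prelim} we write $\sigma_t$ as a sum of functions supported on thin shells and estimate them. The level set estimate and the proof of Theorem \ref{main} are in \S\ref{Q4}. Theorem \ref{endpoint}, which is not needed for Theorem \ref{main}, is deduced in \S\ref{endsect}.

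\section{Preliminary results}\label{prelim}

Throughout, $a=\frac{d-1}2$ and $\widehat f(\xi)=\int f(x)e^{-i\inn x\xi}dx$. Implicit constants depend at most on $d$, $E$ and the exponents involved. We begin with the classical decay estimate for $\widehat\sigma$, and include its usual proof via Bessel's equation.

\begin{lemma}\label{decay}
$|\widehat\sigma(\xi)|+|\nabla\widehat\sigma(\xi)|\lc|\xi|^{-a}$.
\end{lemma}

\begin{proof}
This is trivial for $|\xi|\le1$. Since $\widehat\sigma$ is real and radial, we may write $\widehat\sigma(\xi)=r^{-a}v(r)$ with $r=|\xi|$ and $v$ real. The equation $\Delta\widehat\sigma=-\widehat\sigma$ becomes $v''+v=a(a-1)r^{-2}v$. Hence $w=v^2+(v')^2$ satisfies $w'\le|a(a-1)|r^{-2}w$. As $r^{-2}$ is integrable on $[1,\infty)$, both $v$ and $v'$ are bounded there.
\end{proof}

\subsection*{Decomposition into shells}
Choose a real radial $u\in C_c^\infty$ with $\int u=1$ and support in $\{|x|\le\frac1{2d}\}$, and define $\phi$ by $\widehat\phi=1-(1-\widehat u)^d$. Then $\phi$ is a linear combination of the first $d$ convolution powers of $u$, and $\widehat\phi(\xi)=1+O(|\xi|^d)$. Write $\phi_\delta=\delta^{-d}\phi(\cdot/\delta)$. The function $\psi=\phi-\phi_2$ is smooth, real, radial and supported in the unit ball, and
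\begin{equation}\label{psi}
|\widehat\psi(\xi)|\lc\min(|\xi|^d,|\xi|^{-d}).
\end{equation}
From now on $\delta$ ranges over $\frac12,\frac14,\frac18,\dots$. For $t\in[1,2]$ put $k_t=k_t^\delta=\sigma_t*(\phi_\delta-\phi_{2\delta})$, so that $\widehat{k_t}(\xi)=\widehat\sigma(t\xi)\widehat\psi(\delta\xi)$. For continuous $f$, telescoping gives the pointwise identity
\begin{equation}\label{decomp}
A_tf=\sigma_t*\phi*f+\sum_\delta k_t^\delta*f.
\end{equation}
A ball of radius $\delta$ has $\sigma_t$-measure $O(\delta^{d-1})$, and therefore
\begin{equation}\label{size}
|k_t(x)|\lc\delta^{-1}\one_{\{||x|-t|\le\delta\}}.
\end{equation}

We linearize the supremum by the Kolmogorov--Seliverstov--Plessner method. Given a continuous $f$, choose a measurable function $x\mapsto t(x)$, with values in a countable dense subset of $E$, such that $M_Ef(x)\le2|A_{t(x)}f(x)|$. Keeping this function fixed, define linear operators by
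\[
T_\delta g(x)=k^\delta_{t(x)}*g(x).
\]
All bounds below are uniform in the function $t(\cdot)$. By \eqref{decomp},
\begin{equation}\label{reduction}
M_Ef\lc\one_{\{|x|\le3\}}*|f|+\sum_\delta|T_\delta f|.
\end{equation}
The first term has $L^q$ norm $O(\|f\|_p)$ whenever $p\le q$, so it remains to estimate $T_\delta$.

\begin{lemma}\label{basic}
{\rm(i)} $\|T_\delta f\|_\infty\lc\delta^{-1/p}\|f\|_p$ for $1\le p\le\infty$.

{\rm(ii)} $\|T_\delta f\|_1\lc N(E,\delta)\|f\|_1$.

{\rm(iii)} For every interval $I$,
\[
\int_{\{x:\,t(x)\in I\}}|T_\delta f(x)|^2dx\lc\delta^{d-1}N(E\cap I,\delta)\|f\|_2^2.
\]
\end{lemma}

\begin{proof}
By \eqref{size} we have $\|k_t\|_{p'}\lc\delta^{-1/p}$ and $\|\sup_{t\in E}|k_t|\|_1\lc N(E,\delta)$. This gives (i) and (ii).

Lemma \ref{decay} and \eqref{psi} show that
\[
|\widehat{k_t}(\xi)|+\delta|\partial_t\widehat{k_t}(\xi)|
\lc|\xi|^{-a}(1+\delta|\xi|)|\widehat\psi(\delta\xi)|\lc\delta^a.
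\]
If $J\subset[1,2]$ is an interval of length at most $\delta$ and $s\in J$, then Plancherel's theorem yields
\[
\big\|\sup_{t\in J}|k_t*f|\big\|_2\le\|k_s*f\|_2+\int_J\|\partial_tk_t*f\|_2\,dt\lc\delta^a\|f\|_2.
\]
To obtain (iii), square this and sum over $N(E\cap I,\delta)$ such intervals covering $E\cap I$.
\end{proof}

Shells with different radii can meet only if their centers are far apart, and in that case their scalar product is small.

\begin{lemma}\label{shells}
If $s,t\in[1,2]$ and $|t-s|\ge R\delta$ with $R\ge4$, then $\|k_t*k_s\|_\infty\lc\delta^{-1}R^{-a}$.
\end{lemma}

\begin{proof}
By \eqref{size} and the triangle inequality, $k_t*k_s(z)=0$ unless $|z|\ge|t-s|-2\delta\ge R\delta/2$. Since $k_t*k_s$ is radial, we may average the Fourier inversion formula over the sphere of radius $|z|$. This gives
\[
k_t*k_s(z)=(2\pi)^{-d}\int\widehat\sigma(|z|\xi)\,\widehat\sigma(t\xi)\,\widehat\sigma(s\xi)\,\widehat\psi(\delta\xi)^2\,d\xi.
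\]
Now take absolute values. By Lemma \ref{decay} and \eqref{psi},
\[
|k_t*k_s(z)|\lc|z|^{-a}\int|\xi|^{-3a}|\widehat\psi(\delta\xi)|^2d\xi
\lc|z|^{-a}\delta^{3a-d}=\delta^{-1}(\delta/|z|)^a.\qedhere
\]
\end{proof}

\section{Estimates near \texorpdfstring{$Q_4(\gamma)$}{Q4}: A level set argument}\label{Q4}

The following proposition holds for every $E\subset[1,2]$ and every $d\ge2$.

\begin{proposition}\label{level}
There is a constant $C_0$, depending only on $d$, with the following property. If $\|f\|_2=1$, $R\ge4$ and $\lambda\ge(C_0\delta^{-1}R^{-a})^{1/2}$, then
\[
|\{|T_\delta f|>\lambda\}|\lc\lambda^{-2}\delta^{d-1}N_R,
\qquad\text{where } N_R=\sup_{|I|=R\delta}N(E\cap I,\delta).
\]
\end{proposition}

\begin{proof}
The set $G=\{|T_\delta f|>\lambda\}$ has finite measure, by Lemma \ref{basic}(iii) with $I=[1,2]$. Partition it into the finitely many sets $G_n=\{x\in G:nR\delta\le t(x)<(n+1)R\delta\}$. Let $g_n$ equal $T_\delta f/|T_\delta f|$ on $G_n$ and $0$ elsewhere, and put
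\[
h_n=T_\delta^*g_n=\int k_{t(x)}(x-\cdot)\,g_n(x)\,dx.
\]
Then $\lambda|G|\le\int_G|T_\delta f|=\inn f{\sum_nh_n}$. By the Cauchy--Schwarz inequality,
\[
\lambda^2|G|^2\le\Big\|\sum_nh_n\Big\|_2^2\le3\sum_n\|h_n\|_2^2+\sum_{|m-n|\ge2}|\inn{h_m}{h_n}|.
\]
The dual form of Lemma \ref{basic}(iii) gives $\|h_n\|_2^2\lc\delta^{d-1}N_R|G_n|$. If $|m-n|\ge2$, then $|t(x)-t(y)|\ge R\delta$ for $x\in G_m$ and $y\in G_n$. Since the kernels are real and even, Lemma \ref{shells} gives
\[
|\inn{h_m}{h_n}|\le\int_{G_m}\int_{G_n}|k_{t(x)}*k_{t(y)}(x-y)|\,dy\,dx\lc\delta^{-1}R^{-a}|G_m||G_n|.
\]
Altogether, with constants depending only on $d$,
\[
\lambda^2|G|^2\le C_1\delta^{d-1}N_R|G|+C_2\delta^{-1}R^{-a}|G|^2.
\]
Take $C_0=2C_2$. The last term is then at most half of the left side, and the claim follows.
\end{proof}

\begin{corollary}\label{L2q}
Let $\gamma=\dim_A\!E$ and $q_\gamma=2+2\gamma/a$. For $q_\gamma<q<\infty$,
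\[
\|T_\delta f\|_q\lc\delta^{\frac dq-\frac12}\|f\|_2.
\]
\end{corollary}

\begin{proof}
Let $\|f\|_2=1$, and choose $b>\gamma$ with $2+2b/a<q$. By Lemma \ref{basic}(i) there is a constant $B$ such that $|T_\delta f|\le B\delta^{-1/2}$. For $0<\tau\le B$, Proposition \ref{level} applies with $\lambda=\tau\delta^{-1/2}$ and $R=K\tau^{-2/a}$, where $K=\max(C_0^{1/a},4B^{2/a})$. Since $N_R\lc R^b$ by \eqref{assouad}, we get
\begin{equation}\label{weak}
|\{|T_\delta f|>\tau\delta^{-1/2}\}|\lc\delta^d\tau^{-2-2b/a}.
\end{equation}
Consequently
\[
\|T_\delta f\|_q^q\lc\delta^{d-q/2}\int_0^B\tau^{q-3-2b/a}\,d\tau\lc\delta^{d-q/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cS$ be the set of triples $(1/p,1/q,c)\in[0,1]^2\times\R$ such that
\[
\|T_\delta\|_{L^p\to L^q}\lc_\eps\delta^{c-\eps}\qquad\text{for every }\eps>0,
\]
uniformly in $\delta$ and $t(\cdot)$. By the Riesz--Thorin theorem $\cS$ is convex. It contains the points
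\begin{equation}\label{points}
\begin{gathered}
X_0=(0,0,0),\qquad X_1=(1,0,-1),\qquad X_2=(1,1,-\beta),\\
X_3=\big(\tfrac12,\tfrac12,\tfrac{d-1-\beta}2\big),\qquad
X_4=\big(\tfrac12,\tfrac1{q_\gamma},\tfrac d{q_\gamma}-\tfrac12\big).
\end{gathered}
\end{equation}
Indeed, the first four come from Lemma \ref{basic} and \eqref{mink}. If $\gamma=0$, then $\beta=0$ and $X_4=X_3$. If $\gamma>0$, we obtain $X_4$ by interpolating between $X_3$ and Corollary \ref{L2q}, with $q$ arbitrarily close to $q_\gamma$.

Direct computation shows that
\begin{equation}\label{vertices}
\begin{aligned}
(Q_2(\beta),0)&=(1-\theta_2)X_2+\theta_2X_3,&\qquad\theta_2&=\tfrac{2\beta}{d-1+\beta},\\
(Q_3(\beta),0)&=(1-\theta_3)X_1+\theta_3X_3,&\theta_3&=\tfrac2{d+1-\beta},\\
(Q_4(\gamma),0)&=(1-\theta_4)X_1+\theta_4X_4,&\theta_4&=\tfrac{2(d-1+2\gamma)}{d^2-1+2\gamma}.
\end{aligned}
\end{equation}
Our hypotheses imply $\beta<d-1$ and $2\gamma\le(d-1)^2$, so each $\theta_i$ lies in $[0,1]$. Since also $(Q_1,0)=X_0$, we conclude that $\cQ(\beta,\gamma)\times\{0\}\subset\cS$.

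Now let $P=(1/p,1/q)\in\cR(\beta,\gamma)$. If $P=Q_1$ the theorem is trivial. Otherwise $P$ is an interior point of $\cQ(\beta,\gamma)$ or lies on its open diagonal edge. In either case
\[
P=(1-\theta)P'+\theta(\tfrac12,\tfrac12)
\]
for some $P'\in\cQ(\beta,\gamma)$ and some small $\theta>0$. Hence $\cS$ contains $(1-\theta)(P',0)+\theta X_3=(P,c)$, where $c=\theta(d-1-\beta)/2>0$. The norms $\|T_\delta\|_{L^p\to L^q}$ are therefore summable over dyadic $\delta$, and \eqref{reduction} finishes the proof.
\end{proof}

\section{Endpoint estimates: Proof of Theorem \ref{endpoint}}\label{endsect}

Let $|f|\le\one_F$, and let $F$ and $G$ have finite measure. Consider the inequality
\begin{equation}\label{sets}
\int_G|T_\delta f|\lc\delta^c|F|^{1/p}|G|^{1-1/q}.
\end{equation}
By Lemma \ref{basic} and H\"older's inequality it holds when $(1/p,1/q,c)$ is the point $X_1$ of \eqref{points}, and in case (i) it also holds at $X_2$ and $X_3$. In case (ii) we may take $b=\gamma$ in \eqref{weak}. Integrating $\min(|G|,|\{|T_\delta f|>\lambda\}|)$ over $\lambda>0$ then gives \eqref{sets} at $X_4$.

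We sum in $\delta$ as in Bourgain \cite{bourgain1}. Apart from the case of $Q_2(0)$, each line of \eqref{vertices} combines a point with $c=-\mu<0$ and a point with $c=\nu>0$, the latter with weight $\theta=\mu/(\mu+\nu)$. Summing two geometric series gives
\[
\sum_\delta\min(U\delta^{-\mu},V\delta^\nu)\lc U^{1-\theta}V^\theta\qquad(U,V>0).
\]
Thus \eqref{sets} and \eqref{reduction} imply $\int_GM_Ef\lc|F|^{1/p}|G|^{1-1/q}$ at the vertex in question. Letting $G$ exhaust $\{M_Ef>\lambda\}$ proves the restricted weak type bound. Finally, if \eqref{mink} holds with $b=0$, then $E$ is finite and $M_E$ is bounded on $L^1$. This covers $Q_2(0)=(1,1)$. \qed

\end{document}
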